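# A short proof of the variable-exponent bounds for Laguerre operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Betancor, Dalmasso, Quijano and Scotto proved that the maximal operators, Riesz transforms, Littlewood–Paley functions and Laplace-type multipliers of Laguerre polynomial expansions are bounded on variable Lebesgue spaces. We give a short proof of their full theorem. We run Marcinkiewicz's interpolation argument on the level sets of the exponent. This reduces the theorem to constant exponents and one crude estimate for the heat kernel.

## 1. Introduction

Let $X=(0,\infty)^n$, $\alpha\in(-\frac12,\infty)^n$, and

$$d\mu(x)=\prod_{i=1}^n\frac{2x_i^{2\alpha_i+1}e^{-x_i^2}}{\Gamma(\alpha_i+1)}\,dx_i,\qquad L=-\frac14\sum_{i=1}^n\Big(\partial_i^2+\Big(\frac{2\alpha_i+1}{x_i}-2x_i\Big)\partial_i\Big).$$

Then $\mu$ is a probability measure, and we write $L^q=L^q(\mu)$. The products of Laguerre polynomials $\prod_i L^{\alpha_i}_{\nu_i}(x_i^2)$, $\nu\in\mathbb N^n$, form an orthogonal basis of $L^2$. They are eigenfunctions of $L$ with eigenvalues $\nu_1+\dots+\nu_n$. Their span $\mathcal P$ is the space of polynomials in $x_1^2,\dots,x_n^2$.

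Put $W_t=e^{-tL}$ and $P_t=e^{-t\sqrt L}$. For $\beta\in\mathbb N^n$ we always write $b=\beta_1+\dots+\beta_n$ and $D^\beta=\partial_1^{\beta_1}\cdots\partial_n^{\beta_n}$. We consider the following operators.

**(a)** The maximal operators $W_*f=\sup_{t>0}|W_tf|$ and $P_*f=\sup_{t>0}|P_tf|$.

**(b)** The Riesz transforms $R^\beta=D^\beta L^{-b/2}$, $b\ge1$. Negative powers of $L$ are zero on constants.

**(c)** The Littlewood–Paley functions
$$g^{\beta,k}f=\Big(\int_0^\infty\big|t^{k+b}\partial_t^kD^\beta P_tf\big|^2\,\frac{dt}t\Big)^{1/2},\qquad k\in\mathbb N,\quad k+b\ge1 .$$

**(d)** The multipliers $m(L)$, where $m(\ell)=\ell\int_0^\infty\phi(u)e^{-\ell u}\,du$ and $\phi\in L^\infty(0,\infty)$. We take $m(0)=0$; another value only adds a multiple of $\int f\,d\mu$.

For $f\in L^q$, $1<q<\infty$, the operators (a) and (c) are defined pointwise. The operators (b) and (d) are extended from $\mathcal P$ by continuity (Proposition 4). The space $L^{p(\cdot)}$ has norm
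$$\|f\|_{p(\cdot)}=\inf\Big\{\lambda>0:\int|f(x)/\lambda|^{p(x)}d\mu(x)\le1\Big\}.$$

**Theorem.** *Let $p:X\to[p^-,p^+]$, where $1<p^-\le p^+<\infty$. Suppose that, for some constants $c_0$ and $p_\infty$,*

$$|p(x)-p(y)|\le\frac{c_0}{\log(1/|x-y|)}\quad\big(0<|x-y|<\tfrac12\big),\qquad |p(x)-p_\infty|\le\frac{c_0}{|x|^2}.\tag{1}$$

*Then all the operators (a)–(d) are bounded on $L^{p(\cdot)}$.*

### Previous work

For $\alpha\in[0,\infty)^n$ this is Theorem 1.1 of Betancor, Dalmasso, Quijano and Scotto [1], where (1) is written $p\in \mathrm{LH}_0\cap\mathcal P_e^\infty$. Theirs is the only proof I know. It splits each operator into a local and a global part.

- The local parts need vector-valued Calderón–Zygmund theory on a space of homogeneous type, weighted inequalities, extrapolation, the variable-exponent maximal theorem, and a covering argument.
- The global parts need precise kernel estimates, a lifting to Euclidean space for half-integer $\alpha$, and variable-exponent analytic interpolation in $n$ complex parameters.

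The second condition in (1) comes from the Gaussian theory of Dalmasso and Scotto [4]. That paper, and the related results in [11] and [15], also rely on the variable-exponent maximal theorem.

### What is new

The proof below uses none of these tools. It also gives the range $\alpha_i>-\frac12$ at no extra cost. It has three ingredients.

1. **An interpolation lemma on an arbitrary probability space** (Lemma 1). Constant-exponent bounds imply an $L^{p(\cdot)}$ bound if the interaction between sets on which $p$ differs by $\varepsilon$ is $O(e^{A/\varepsilon})$.
2. **One heat kernel estimate for all four families** (Lemma 2). It may lose any power of $|x-y|^{-1}$ and of $e^{\min(|x|,|y|)^2}$, because (1) bounds both quantities by $\exp(C/|p(x)-p(y)|)$.
3. **A direct proof that every $R^\beta$ is bounded on $L^q$** (Lemma 3). Constant-exponent results on these transforms go back to [12, 13, 7, 6], but we do not use them.

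To my knowledge, Lemma 1 and this proof of Lemma 3 are new. Lemma 1 combines Marcinkiewicz's argument with the device of freezing the exponent, familiar from Diening [5]. It differs from the Marcinkiewicz theorem with variable endpoints, which is false [9]. Lemma 3 adapts Pisier's rotation proof of Meyer's Gaussian inequality [14]. It uses transference as in [3], and it reduces even orders to odd ones in the spirit of Calderón and Zygmund [2].

## 2. Classical facts

We use only the following textbook results. None involves a variable exponent. In this list $1<q<\infty$.

**The semigroups.** The space $\mathcal P$ is dense in $L^q$. Both $W_t$ and $P_t$ are symmetric diffusion semigroups: they are self-adjoint on $L^2$, preserve positivity and constants, and are strongly continuous contraction semigroups on $L^q$. Put
$$\rho=e^{-t/2},\qquad \tau=\frac{\rho^2}{1-\rho^2}=\frac1{e^t-1},\qquad \kappa=n+\sum_i\alpha_i .$$
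By the Hille–Hardy formula and Poisson's integral for $I_\nu$ [10, (4.17.6), (5.10.22)], the kernel of $W_t$ with respect to $\mu$ is

$$W_t(x,y)=(1+\tau)^\kappa\int_{(-1,1)^n}e^{\Phi}\,d\Pi(s),\qquad \Phi=\frac{2\rho\sum_i x_iy_is_i-\rho^2(|x|^2+|y|^2)}{1-\rho^2}.\tag{2}$$

Here $\Pi$ is the probability measure proportional to $\prod_i(1-s_i^2)^{\alpha_i-1/2}ds_i$. The subordination formula is

$$P_tf=\int_0^\infty\frac{t\,e^{-t^2/4u}}{2\sqrt\pi\,u^{3/2}}\,W_uf\,du.\tag{3}$$

In particular, $P_*f\le W_*f$.

**Stein's theorems** [16, p. 73, and Ch. IV, Theorem 10 and Corollaries 1 and 3]. Let $S_t=e^{-t\Lambda}$ be any symmetric diffusion semigroup. Then the following are bounded on $L^q$: the maximal operator $\sup_t|S_tf|$, the square functions $\|t^k\partial_t^kS_tf\|_{L^2(dt/t)}$ for $k\ge1$, and $m(\Lambda)$ for $m$ as in (d). These theorems are also quoted in [1], whose proof needs only their case $q=2$.

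**M. Riesz's theorem** [8, §4.1]. On trigonometric polynomials, the map
$$h\mapsto\int_0^\pi\big(h(\cdot+\theta)-h(\cdot-\theta)\big)\cot\tfrac\theta2\,d\theta$$
is bounded in the norm of $L^q(0,2\pi)$.

**The Marcinkiewicz–Zygmund theorem** [8, §5.5]. A bounded linear operator on $L^q$ is also bounded on Hilbert-space-valued $L^q$.

## 3. Interpolation on the level sets of the exponent

In this section $(X,\mu)$ is any probability space and $p:X\to[p^-,p^+]$ is any measurable function. Call measurable sets $E,F$ *$\varepsilon$-separated* if $|p(x)-p(y)|\ge\varepsilon$ for all $x\in E$ and $y\in F$.

**Lemma 1.** *Let $1\le q<p^-\le p^+<r<\infty$, and let $T$ be a sublinear operator bounded on $L^q$ and on $L^r$. Suppose there is $A>0$ such that*

$$\|1_E\,T(1_Ff)\|_r\le Ae^{A/\varepsilon}\|f\|_q\tag{4}$$

*whenever $0<\varepsilon\le1$, the sets $E,F$ are $\varepsilon$-separated, and $f\in L^q$. Then $T$ is bounded on $L^{p(\cdot)}$.*

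*Proof.* Suppose $\int|f|^{p}d\mu\le1$, so that $\|f\|_q^q\le2$. By homogeneity it suffices to show $\int|Tf|^pd\mu\le C$.

Fix $B\ge1$ so large that $\gamma=r-p^+-Ar/B>0$. Given a height $\lambda\ge e^B$, set
$$\varepsilon=\frac B{\log\lambda},\qquad E_j=\{j\varepsilon\le p<(j+1)\varepsilon\},\qquad N_j=E_{j-1}\cup E_j\cup E_{j+1}.$$
The sets $E_j$ with $0\le j\le p^+/\varepsilon$ cover $X$, and there are at most $C\log\lambda$ of them. Since $\lambda^\varepsilon=e^B$, the function $\lambda^{p(x)}$ is comparable to $\lambda^{j\varepsilon}$ on $N_j$, uniformly in $\lambda$ and $j$.

Split
$$f=f1_{N_j\cap\{|f|>\lambda\}}+f1_{N_j\cap\{|f|\le\lambda\}}+f1_{X\setminus N_j}.$$
Apply the $L^q$ bound to the first piece and the $L^r$ bound to the second. Apply (4) to the third, noting that $E_j$ and $X\setminus N_j$ are $\varepsilon$-separated. With $\Psi(s)=\min(s^q,s^r)$, Chebyshev's inequality gives
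$$\mu\big(E_j\cap\{|Tf|>\lambda\}\big)\le C\int_{N_j}\Psi(|f|/\lambda)\,d\mu+C\lambda^{-r}e^{Ar/\varepsilon}.$$
The last term equals $C\lambda^{-p^+-\gamma}$. Multiply by $\lambda^{j\varepsilon}$, which is at most $\lambda^{p^+}$, and sum over $j$. Each point lies in at most three of the sets $N_j$, so

$$\int_{\{|Tf|>\lambda\}}\lambda^{p}\,d\mu\le C\int_X\lambda^{p}\,\Psi(|f|/\lambda)\,d\mu+C\lambda^{-\gamma}\log\lambda .\tag{5}$$

At every point of $X$,
$$\int_0^\infty\lambda^p\,\Psi(|f|/\lambda)\,\frac{d\lambda}\lambda=\Big(\frac1{p-q}+\frac1{r-p}\Big)|f|^p\le C|f|^p .$$
Integrating (5) therefore gives
$$\int|Tf|^pd\mu\le e^{Bp^+}+p^+\int_{e^B}^\infty\int_{\{|Tf|>\lambda\}}\lambda^p\,d\mu\,\frac{d\lambda}\lambda\le C.\qquad\square$$

## 4. The kernel estimate

We return to the Laguerre setting and write $\langle x\rangle=1+|x|$. Every power of $\langle x\rangle$ is $\mu$-integrable.

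**Lemma 2.** *For each $\beta\in\mathbb N^n$ there are $C,N$ such that, for $j\in\{0,1\}$, $t>0$ and $x,y\in X$,*
$$|\partial_t^jD_x^\beta W_t(x,y)|\le Ce^{-jt/2}\langle x\rangle^N\langle y\rangle^N\,e^{2\min(|x|,|y|)^2}\,(1+\tau)^Ne^{-\tau|x-y|^2/2}.$$

*Proof.* We have $\partial_t=-\frac\rho2\partial_\rho$ and $(1-\rho^2)^{-1}=1+\tau$. Hence $\partial_t^jD_x^\beta$ multiplies $(1+\tau)^\kappa e^\Phi$ by $\rho^j$ times a polynomial in $x,y,s,\rho,\tau$. It remains to bound $\Phi$.

Since $x_iy_is_i\le x_iy_i$,
$$\Phi\le|x|^2-\frac{|x-\rho y|^2}{1-\rho^2}.$$
From $\rho(x-y)=(x-\rho y)-(1-\rho)x$ and $(1-\rho)^2\le1-\rho^2$ we get
$$\tfrac12\rho^2|x-y|^2\le|x-\rho y|^2+(1-\rho^2)|x|^2 .$$
Thus $\Phi\le2|x|^2-\frac\tau2|x-y|^2$. As $\Phi$ is symmetric in $x$ and $y$, we may replace $|x|$ here by $\min(|x|,|y|)$. $\square$

Let $f\in L^q$ with $q>1$. By Lemma 2 and Hölder's inequality, $W_tf$ may be differentiated under the integral sign. Since $\tau\le1/t$,

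$$|\partial_t^jD^\beta W_tf(x)|\le C_x\,e^{-jt/2}(1+1/t)^N\|f\|_q\qquad(j=0,1),\tag{6}$$

with $C_x$ locally bounded in $x$. So (3) may also be differentiated under the integral sign, and $f\mapsto\partial_t^kD^\beta P_tf(x)$ is continuous on $L^q$ for each $t$ and $x$.

## 5. Constant exponents

**Lemma 3.** *If $1<q<\infty$ and $b\ge1$, then $\|R^\beta f\|_q\le C\|f\|_q$ for all $f\in\mathcal P$.*

*Proof.* **Step 1: the semigroup comes from a rotation.** Let $\Omega$ be the set of pairs $(z,w)$ with $z,w\in(\mathbb R^2)^n$. Give it the probability measure
$$d\mathbb P=c\prod_{i=1}^n|\det(z_i,w_i)|^{2\alpha_i}e^{-|z_i|^2-|w_i|^2}\,dz_i\,dw_i .$$
The rotations
$$\sigma_\theta(z,w)=(z\cos\theta+w\sin\theta,\ w\cos\theta-z\sin\theta)$$
form a group that preserves $\mathbb P$.

Put $x_i=|z_i|$. Let $(\xi_i,\eta_i)$ be the coordinates of $w_i$ in the positively oriented orthonormal frame with first vector $z_i/|z_i|$. Then $\det(z_i,w_i)=x_i\eta_i$. Polar coordinates in $z_i$ show that $x,\xi,\eta$ are independent and that $x$ has law $\mu$. The densities of $\xi$ and $\eta$ are proportional to $e^{-|\xi|^2}$ and $e^{-|\eta|^2}\prod_i|\eta_i|^{2\alpha_i}$. Write $\mathbb E_x$ for conditional expectation given $x$.

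For $f\in\mathcal P$, the function $\tilde f(z,w)=f(|z_1|,\dots,|z_n|)$ is a polynomial on $\Omega$, and

$$\tilde f\circ\sigma_\theta=f(y),\qquad y_i^2=(x_i\cos\theta+\xi_i\sin\theta)^2+\eta_i^2\sin^2\theta .\tag{7}$$

For $0<\theta<\pi/2$, define $t$ by $\cos\theta=e^{-t/2}$. Then

$$W_tf(x)=\mathbb E_x[\tilde f\circ\sigma_\theta].\tag{8}$$

To see this, substitute $x_i\cos\theta+\xi_i\sin\theta=y_is_i$ and $|\eta_i|\sin\theta=y_i\sqrt{1-s_i^2}$. We get $|\xi|^2+|\eta|^2=|y|^2-\Phi$ and
$$|\eta_i|^{2\alpha_i}\,d\xi_i\,d|\eta_i|=(1+\tau)^{\alpha_i+1}y_i^{2\alpha_i+1}(1-s_i^2)^{\alpha_i-1/2}\,dy_i\,ds_i .$$
By (2), this proves (8) up to a constant factor. Taking $f=1$ shows that the factor is $1$.

**Step 2: derivatives.** Let $H(\xi)=(-1)^be^{|\xi|^2}D^\beta e^{-|\xi|^2}$, a polynomial with mean zero, and put
$$QF=\mathbb E_x[H(\xi)F],\qquad G_f(\theta)=Q(\tilde f\circ\sigma_\theta).$$
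Hölder's inequality and the independence of $\xi$ and $x$ give $\|QF\|_q\le C\|F\|_{L^q(\mathbb P)}$. The function $G_f$ is a trigonometric polynomial in $\theta$ with $G_f(0)=0$. Replacing $\xi$ by $-\xi$ in (7) gives
$$G_f(-\theta)=(-1)^bG_f(\theta).$$

On the function (7), $\partial_{x_i}$ acts as $\cot\theta\,\partial_{\xi_i}$. Differentiating (8) and integrating by parts in $\xi$ therefore gives $D^\beta W_tf=\cot^b\theta\;G_f(\theta)$. Since $dt=2\tan\theta\,d\theta$, for $a>0$ we obtain

$$D^\beta L^{-a/2}f=\frac1{\Gamma(a/2)}\int_0^\infty t^{a/2-1}D^\beta W_tf\,dt=\int_0^{\pi/2}k_a(\theta)\,G_f(\theta)\,d\theta,\tag{9}$$

where
$$k_a(\theta)=\frac2{\Gamma(a/2)}(-2\log\cos\theta)^{a/2-1}\cot^{b-1}\theta .$$
The function $k_a$ is integrable near $\pi/2$. Near $0$ it equals $c_a\theta^{a-b-1}(1+O(\theta^2))$.

**Step 3: transference.** Suppose that $K(\theta)-c/\theta$ is integrable on $(0,\pi/2)$ for some constant $c$. Let $F$ be a polynomial on $\Omega$ such that $Q(F\circ\sigma_\theta)$ is odd in $\theta$. We claim that

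$$\Big\|\int_0^{\pi/2}K(\theta)\,Q(F\circ\sigma_\theta)\,d\theta\Big\|_q\le C\|F\|_{L^q(\mathbb P)}.\tag{10}$$

By oddness, the integral equals $\frac12Q(SF)$, where
$$SF=\int_0^{\pi/2}K(\theta)\,(F\circ\sigma_\theta-F\circ\sigma_{-\theta})\,d\theta .$$
The function $K1_{(0,\pi/2)}-\frac c2\cot\frac\theta2$ is integrable on $(0,\pi)$. So M. Riesz's theorem and Minkowski's inequality give, for every $\omega\in\Omega$,
$$\int_0^{2\pi}|SF(\sigma_\varphi\omega)|^q\,d\varphi\le C\int_0^{2\pi}|F(\sigma_\varphi\omega)|^q\,d\varphi .$$
Integrate in $\omega$ and use the invariance of $\mathbb P$. This gives $\|SF\|_{L^q(\mathbb P)}\le C\|F\|_{L^q(\mathbb P)}$, and (10) follows.

**Step 4: odd $b$.** Here $G_f$ is odd. Use (9) with $a=b$, and then (10) with $K=k_b$ and $F=\tilde f$. Since $\|\tilde f\|_{L^q(\mathbb P)}=\|f\|_q$, this proves the lemma for odd $b$.

**Step 5: even $b$.** Put $h=L^{-1/2}f$ and
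$$K(\theta)=\int_\theta^{\pi/2}k_{b-1}(\varphi)\,d\varphi=\frac{c_{b-1}}\theta+O(1).$$
The function $G_h$ is even and vanishes at $0$, so it is $O(\theta^2)$. We may thus integrate by parts in (9) with no boundary terms:
$$R^\beta f=D^\beta L^{-(b-1)/2}h=\int_0^{\pi/2}K(\theta)\,G_h'(\theta)\,d\theta .$$
Now $G_h'$ is odd. By the group law and (7), $G_h'(\theta)=Q(F\circ\sigma_\theta)$ for the polynomial
$$F=\partial_\theta(\tilde h\circ\sigma_\theta)\big|_{\theta=0}=\sum_i\xi_i\,\partial_ih(x).$$
Hence (10) and the case $b=1$ give
$$\|R^\beta f\|_q\le C\sum_i\|\partial_iL^{-1/2}f\|_q\le C\|f\|_q.\qquad\square$$

**Proposition 4.** *All the operators (a)–(d) are bounded on $L^q$ for $1<q<\infty$.*

*Proof.* Stein's theorems cover (a), (d) and $g^{0,k}$. Lemma 3 covers (b). For $b\ge1$ and $f\in\mathcal P$,
$$t^{k+b}\partial_t^kD^\beta P_tf=(-1)^bR^\beta\big(t^{k+b}\partial_t^{k+b}P_tf\big).$$
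The Marcinkiewicz–Zygmund theorem gives
$$\|g^{\beta,k}f\|_q\le C\|g^{0,k+b}f\|_q\le C\|f\|_q .$$
This extends to all $f\in L^q$ by Fatou's lemma and the continuity noted after (6). $\square$

The extensions for different $q$ agree, since $L^r$ embeds continuously in $L^q$ for $r>q$.

## 6. Proof of the theorem

Let $T$ be one of the operators (a)–(d), and take $\beta=0$ in cases (a) and (d). Fix $1<q<p^-$ and $p^+<r<\infty$. By Proposition 4 and Lemma 1, we only have to verify (4).

**A common majorant.** Write $\dot W_u=\partial_uW_u$ and
$$Vf(x)=\int_0^\infty u^{b/2}\,|D^\beta\dot W_uf(x)|\,du\in[0,\infty].$$
We claim that, for every $f\in L^q$,

$$|Tf|\le\|f\|_1+C\,Vf\qquad\text{a.e.}\tag{11}$$

First let $f\in\mathcal P$. Put $\chi(s)=\pi^{-1/2}\int_s^\infty e^{-v^2/4}dv$, so that the density in (3) is $\partial_u[\chi(t/\sqrt u)]$. Checking on eigenfunctions, we find

$$\begin{aligned}
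W_tf&=\int f\,d\mu-\int_t^\infty\dot W_uf\,du,\\
P_tf&=\int f\,d\mu-\int_0^\infty\chi(t/\sqrt u)\,\dot W_uf\,du,\\
R^\beta f&=-\frac1{\Gamma(1+b/2)}\int_0^\infty u^{b/2}D^\beta\dot W_uf\,du,\\
m(L)f&=-\int_0^\infty\phi(u)\,\dot W_uf\,du .
\end{aligned}$$

These identities give (11) in cases (a), (b) and (d). Differentiating the second one gives, for $k+b\ge1$,
$$t^{k+b}\partial_t^kD^\beta P_tf=-\int_0^\infty\psi(t/\sqrt u)\,u^{b/2}D^\beta\dot W_uf\,du,\qquad\psi(s)=s^{k+b}\chi^{(k)}(s).$$
The norm of $\psi(t/\sqrt u)$ in $L^2(dt/t)$ is finite and independent of $u$. Minkowski's inequality now gives (11) in case (c).

For general $f\in L^q$, take $f_i\in\mathcal P$ with $f_i\to f$ in $L^q$, and apply (11) to $W_\delta f_i$ with $\delta>0$. By (6) and the semigroup law, we have pointwise
$$\lim_{i\to\infty}V(W_\delta f_i)=V(W_\delta f)\le Vf .$$
Since $T$ is sublinear and bounded on $L^q$, the map $f\mapsto|Tf|$ is continuous on $L^q$. Letting $i\to\infty$ and then $\delta\to0$, along a.e. convergent subsequences, proves (11).

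**Verification of (4).** Let $E,F$ be $\varepsilon$-separated, and let $x\in E$, $y\in F$. The two conditions in (1) give
$$|x-y|^{-1}\le\max\big(2,e^{c_0/\varepsilon}\big),\qquad\min(|x|,|y|)^2\le\frac{2c_0}\varepsilon .$$
Also,
$$\sup_{\tau>0}\,(1+\tau)^Ne^{-\tau|x-y|^2/2}\le C\big(1+|x-y|^{-2N}\big).$$
With $A_0=(2N+4)c_0$, Lemma 2 therefore yields
$$|\partial_tD_x^\beta W_t(x,y)|\le Ce^{A_0/\varepsilon}e^{-t/2}\langle x\rangle^N\langle y\rangle^N .$$
Integrate against $|f(y)|\,d\mu(y)$ over $F$ and against $t^{b/2}dt$ over $(0,\infty)$. Hölder's inequality gives
$$V(1_Ff)(x)\le Ce^{A_0/\varepsilon}\langle x\rangle^N\|f\|_q\qquad(x\in E).$$
Since $\langle x\rangle^N\in L^r$, inequality (11) gives
$$\|1_E\,T(1_Ff)\|_r\le Ce^{A_0/\varepsilon}\|f\|_q .$$
This is (4), and the theorem is proved. $\blacksquare$
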